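\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lev}{\operatorname{level}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spanning Trees with Optimal Relative Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any $n$ points in $\R^d$, $d\ge 3$, have a spanning tree in
which every halfspace containing $k$ points is crossed by
$O(\min(k,\sqrt{k}\,n^{1/2-1/d}))$ edges. More generally, we determine all
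the bounds in terms of $k$ that a single tree can guarantee, up to a
constant factor for $d\ge4$ and a logarithmic factor for $d=3$. In even
dimensions the bound above is the unique optimal one. In odd dimensions the
optimal bounds form a one-parameter family. This settles an open problem of
Har-Peled and Sharir. In particular, the proposed bound $O((k\log n)^{2/3})$
in $\R^3$ is false, and the right bound of this form is
$\Theta(k^{2/3}n^{1/12})$.

Our main tool is a weighted version of the upper bound theorem for
polytopes. It also yields a depth-sensitive partition theorem.
\end{abstract}

\section{Introduction}

Spanning trees with low crossing number are among the basic structures of
computational geometry. Chazelle and Welzl \cite{CW89,Wel92} proved that any
$n$ points in $\R^d$ can be connected by a tree such that no hyperplane
crosses more than $O(n^{1-1/d})$ of its edges, and this result underlies
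much of range searching and geometric discrepancy. The bound is tight for
hyperplanes passing through the middle of a grid. One expects a hyperplane
that cuts off only $k\ll n$ points to do much better. In the plane this is
so: Har-Peled and Sharir \cite{HS11} built a tree in which such a line
crosses $O(\sqrt{k}\log(n/k))$ edges, for all $k$ at once. They called this
a \emph{low relative crossing number}, and named its extension to higher
dimensions as their main open problem. Har-Peled \cite{Har09} posed the
problem again, suggesting the bound $O((k\log n)^{2/3})$ in $\R^3$.

A small example shows that something new happens in three dimensions. Place
$n/k$ vertical columns of $k$ points each around a cylinder, using the same
$k$ heights in all columns. Each column can be cut off by a halfspace. Every
edge either leaves a column, or crosses one of the $k-1$ horizontal planes
between consecutive heights. So, in any spanning tree, either some halfspace
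with $k$ points is crossed by $\Omega(k)$ edges, or some plane is crossed by
$\Omega(n/k)$ edges. For $k=n^{1/4}$ both options violate the suggested
bound. Shallow and deep halfspaces compete for the edges of the tree.

\bigskip
In this work, we determine the outcome of this competition in every
dimension. Throughout, $d\ge3$ is fixed, $r=\floor{d/2}$, and hidden
constants depend only on $d$ unless we say otherwise. Halfspaces are open,
and an edge \emph{crosses} a halfspace if exactly one of its endpoints lies
in it. For a spanning tree $T$, let $\chi_T(k)$ be the maximum number of its
edges crossing a halfspace that contains at most $k$ points.

\medskip\noindent
\textbf{Spanning trees with low relative crossing number.}
Given $n$ points in $\R^d$, we compute, in deterministic polynomial time, a
spanning path $T$ with
\begin{equation}\label{eq:main}
  \chi_T(k)=O\Bigl(\min\bigl(k,\ \sqrt{k}\;n^{1/2-1/d}\bigr)\Bigr)
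  \qquad\text{for all } k .
\end{equation}
The case $k=n$ is the theorem of Chazelle and Welzl. In odd dimensions one
can do better for small $k$ by paying more for large $k$. For a parameter
$1\le S\le n^{1/d}$, let
\begin{equation}\label{eq:f}
  f_S(k)=\frac{k}{S}+\sqrt{\frac{kn}{g}},
  \qquad\text{where $g$ is defined by}\quad g^{r}S^{d-2r}=n .
\end{equation}
We achieve $\chi_T(k)=O(\min(k,f_S(k)))$ for any given $S$, losing a factor
of $\log n$ only if $d=3$ and $S<n^{1/3}$. The choice $S=n^{1/d}$ gives
\eqref{eq:main}. See Theorem~\ref{thm:upper}.

\medskip\noindent
\textbf{No other bounds are possible.}
If every set of $n$ points in $\R^d$ has a spanning tree with $\chi_T\le f$,
then $f(k)=\Omega(\min(k,f_S(k)))$ for some $S$ and all $k$. See
Theorem~\ref{thm:lower}. The bound \eqref{eq:main} is optimal for each $k$
when $d$ is even. When $d$ is odd, it is optimal for each $k$ among trees
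with crossing number $O(n^{1-1/d})$. In $\R^3$, the exponent $2/3$ can be
had, at the price of a factor $\Theta(n^{1/12})$. See
Corollary~\ref{cor:three}.

\medskip\noindent
\textbf{A depth-sensitive partition theorem.}
For $t\ge\log^3 n$, we partition the points into at most $t$ parts of size
at most $\ceil{n/t}$, so that a halfspace with $k$ points crosses
$O(\sqrt{k/n}\,t^{1-1/d}+t^{1-2/d})$ of them. For even $d$, one partition
thus attains the crossing bounds of both the partition theorem and the
shallow partition theorem of Matou\v{s}ek \cite{Mat92a,Mat92b}. An improved
output-sensitive bound for halfspace range counting follows. See
Section~\ref{sec:partition}.

\medskip
Here is the idea of the upper bound. It suffices to find, for any weighted
family of halfspaces, an edge crossed by little weight. If there is none,
then the points are centers of disjoint balls in the crossing metric, and
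each ball holds many vertices of the arrangement. The classical argument
\cite{CW89,Wel92}, and its LP form \cite{Har09}, compare this with the total
number of vertices. We observe that these vertices are shallow, provided
that each halfspace contributes to the depth according to how many points it
contains. To count shallow vertices, we sample the halfspaces with very
different probabilities. The upper bound theorem \cite{McM70} is too crude
for such a sample, so we prove a weighted version of it. A typical
consequence is this: if the vertices of a simplicial $d$-polytope are
colored with $d$ colors, with class sizes $N_1\ge\dots\ge N_d$, then only
$O(N_2N_4\cdots N_{2r})$ facets see all the colors.

\paragraph{Previous work.}
Har-Peled and Sharir \cite{HS11} showed that their planar construction
breaks down in $\R^3$, but did not rule out the trees themselves. The best
earlier bound we know of for $d\ge3$ is due to Sharir and Zaban \cite{SZ13}.
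Up to logarithmic factors it is $n^{1-1/d}(k/n)^{1/(d(d-1))}$, whereas
\eqref{eq:main} is at most $O(n^{1-1/d}(k/n)^{1/2})$. Size-sensitive packing
lemmas were proved by Ezra, Dutta and Ghosh \cite{Ezr14,DEG16}, and applied
to discrepancy and to trees with low total crossing number. These lemmas
treat one size bound at a time, while our difficulty is the interaction
between different sizes. For recent algorithms for the uniform bound, see
Csik\'os and Mustafa \cite{CM26}. Our sampling argument is a non-uniform
version of that of Clarkson and Shor \cite{CS89}. The idea of bounding face
numbers of subcomplexes by the hard Lefschetz theorem is due to Kalai
\cite{Kal91}; see also \cite{Adi18}.

\paragraph{Organization.}
Section~\ref{sec:levels} contains the weighted upper bound theorem and the
count of shallow vertices. The trees are built in Section~\ref{sec:trees},
and the lower bounds are proved in Section~\ref{sec:lower}.
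Section~\ref{sec:partition} deals with partitions and range counting, and
Section~\ref{sec:conclusions} lists what remains open.

\section{Counting the shallow vertices of an arrangement}
\label{sec:levels}

We identify a face of a simplicial polytope with its set of vertices. The
\emph{face ring} $\R[\Delta]$ of a simplicial complex $\Delta$ is the
polynomial ring with a variable for each vertex, modulo the monomials whose
support is not a face. The remaining monomials form a basis. We need the
hard Lefschetz theorem for polytopes.

\begin{theorem}[\cite{Sta80}]\label{thm:stanley}
Let $\Gamma$ be the boundary complex of a simplicial $e$-polytope. There are
linear forms $\theta_1,\dots,\theta_e,\omega$ such that, in the graded ring
$A=\R[\Gamma]/(\theta_1,\dots,\theta_e)$, multiplication by $\omega^{2i-e}$
is a bijection from $A_{e-i}$ to $A_i$, for all $e/2\le i\le e$.
\end{theorem}

\begin{lemma}\label{lem:charge}
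Consider a simplicial $e$-polytope, and let $e/2<i\le e$. One can delete a
vertex from each face of size $i$, so that each face of size $i-1$ is
obtained at most $(e+1)4^i$ times.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty family of faces of size $i$, and let $\partial F$ be
the family of their subsets of size $i-1$. By Hall's theorem, it suffices to
show that $|F|\le (e+1)4^i|\partial F|$.

Let $\Gamma$ be the boundary complex, and let $\Delta$ be the subcomplex
generated by $F$. Since $2i-e\ge1$, Theorem~\ref{thm:stanley} implies that
$\R[\Gamma]_i=\omega\,\R[\Gamma]_{i-1}+\sum_a\theta_a\R[\Gamma]_{i-1}$. The
same identity holds in $\R[\Delta]$, which is a quotient of $\R[\Gamma]$.
Hence
\[
  |F|\le\dim\R[\Delta]_i\le(e+1)\dim\R[\Delta]_{i-1}.
\]
Every basis monomial of $\R[\Delta]_{i-1}$ is supported inside a member of
$\partial F$, and each member supports at most $4^i$ of them.
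\end{proof}

\begin{lemma}[Weighted upper bound theorem]\label{lem:ubt}
Consider a simplicial $d$-polytope with vertex set $V$ and weights
$y:V\to\R_{\ge0}$. For a facet $\sigma$, let
$y_1(\sigma)\le\dots\le y_d(\sigma)$ be the weights of its vertices. Then
\[
  \sum_{\sigma}y_2(\sigma)\,y_4(\sigma)\cdots y_{2r}(\sigma)
  =O\Biggl(\ \sum_{U\subseteq V,\ |U|=r}\ \prod_{v\in U}y(v)\Biggr).
\]
\end{lemma}

\begin{proof}
Order $V$ by weight, breaking ties once and for all. We shrink each facet to
a face of size $r$ in steps $i=1,\dots,d-r$.

Step $i$ receives a face of size $d-i+1$. Write it as $\alpha\cup\beta$,
where $\alpha$ consists of its $i$ lightest vertices, and
$|\beta|=d-2i+1\ge0$. The link of $\beta$ is isomorphic to the boundary
complex of a simplicial $(2i-1)$-polytope, and $\alpha$ is a face of size
$i>(2i-1)/2$ in this link. Delete from $\alpha$ the vertex prescribed by
Lemma~\ref{lem:charge}, fixing one application of that lemma for each
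$\beta$. The output of the step determines $\beta$, as its $d-2i+1$ heaviest
vertices. So each output arises from $O(1)$ inputs. Composing the steps, we
get a map $\sigma\mapsto U(\sigma)$, with $|U(\sigma)|=r$, under which every
set has $O(1)$ preimages.

The vertex deleted in step $i$ is among the $i$ lightest remaining ones, and
so it is among the $2i-1$ lightest vertices of $\sigma$. Thus, for $i\le r$,
at least $i$ of the $2i-1$ lightest vertices of $\sigma$ are deleted. It
follows that the $i$th lightest vertex of $U(\sigma)$ has weight at least
$y_{2i}(\sigma)$. Therefore
$\prod_{i\le r}y_{2i}(\sigma)\le\prod_{v\in U(\sigma)}y(v)$, and we sum over
$\sigma$.
\end{proof}

The bound on colorful facets from the introduction is the case where a
vertex of color $c$ has weight $1/N_c$.

\begin{defn}
A finite family $H$ of halfspaces is in \emph{general position} if any $d$
of the bounding hyperplanes meet in a single point, called a \emph{vertex}
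of $H$, and no $d+1$ of them meet. Given a number $\ell_h\ge2$ for each
$h\in H$, the \emph{level} of a point $x$ is
\[
  \lev(x)=\sum_{h\in H,\ x\in h}\frac{1}{\ell_h}.
\]
\end{defn}

When all the $\ell_h$ are equal to $\ell$, the next theorem is the familiar
bound $O(|H|^{\floor{d/2}}\ell^{\ceil{d/2}})$ on the $(\le\ell)$-level
\cite{CS89}.

\begin{theorem}\label{thm:level}
Let $H$ be a family of halfspaces in general position in $\R^d$, with
numbers $\ell_h\ge2$. The number of vertices of level at most $1$ is
\[
  O\Bigl(\bigl(\textstyle\sum_h\ell_h\bigr)^{r}\,
  \bigl(\max_h\ell_h\bigr)^{d-2r}\Bigr).
\]
\end{theorem}

\begin{proof}
Fix a generic simplex containing all the vertices in its interior. Pick each
$h\in H$ into a set $R$ independently, with probability $1/\ell_h$, and let
$K$ be the simplex minus the union of $R$. Then $K$ is either empty or a
simple $d$-polytope.

Let $v$ be a vertex of $H$ of level at most $1$, and let
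$\ell_1(v)\le\dots\le\ell_d(v)$ be the numbers of the $d$ halfspaces
defining it. If these halfspaces are picked, and no halfspace containing $v$
is picked, then $v$ is a vertex of $K$. Since $1-x\ge4^{-x}$ on $[0,1/2]$,
this happens with probability at least $1/(4\ell_1(v)\cdots\ell_d(v))$.

Give the facet of $K$ contributed by $h$ the weight $\ell_h^2$, and give
weight $0$ to the facets contributed by the simplex. Apply
Lemma~\ref{lem:ubt} to the dual of $K$, and take expectations. We get
\[
  \sum_{\lev(v)\le1}
  \frac{\ell_2(v)^2\,\ell_4(v)^2\cdots\ell_{2r}(v)^2}
       {4\,\ell_1(v)\cdots\ell_d(v)}
  =O\Biggl(\ \sum_{U\subseteq H,\ |U|=r}\ \prod_{h\in U}
     \frac{\ell_h^2}{\ell_h}\Biggr)
  =O\Bigl(\bigl(\textstyle\sum_h\ell_h\bigr)^r\Bigr).
\]
As $\ell_{2i}(v)\ge\ell_{2i-1}(v)$, each term on the left is at least $1/4$
if $d$ is even, and at least $1/(4\ell_d(v))$ if $d$ is odd.
\end{proof}

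\section{Spanning trees in $\R^d$ with low relative crossing number}
\label{sec:trees}

For a family $H$ of halfspaces, let $d_H(x,y)$ be the number of its members
that contain exactly one of the points $x$ and $y$. This is a pseudo-metric.
We first recall that its balls are large \cite{CW89,Wel92}.

\begin{lemma}\label{lem:ball}
Let $u\ge1$ be an integer, let $H$ be a family of at least $2u+d$ halfspaces
in general position, and let $p$ be a point on none of their boundaries.
Then at least $u^d/d!$ vertices $v$ of $H$ satisfy $d_H(p,v)\le du$.
\end{lemma}

\begin{proof}
We walk from $p$ in $d$ steps. Before step $i$, we are on exactly $i-1$ of
the hyperplanes. Inside their intersection, take a line through the current
point that meets all the other hyperplanes in distinct points. One of its
two rays meets at least $u$ of them, and we move to any of the first $u$
meeting points. This yields $u^d$ different sequences of $d$ hyperplanes,
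and thus at least $u^d/d!$ different vertices. Each walk meets at most $du$
hyperplanes.
\end{proof}

The following lemma is the heart of the construction. It finds a short edge
while charging each halfspace according to its own size.

\begin{lemma}\label{lem:edge}
Let $Q$ be a set of $j\ge2$ points in $\R^d$, let $g,S>0$ satisfy
$g^rS^{d-2r}=j$, and let
\begin{equation}\label{eq:F}
  F(k)=\min\Bigl(k,\ \frac kS+\sqrt{\frac{kj}{g}}\,\Bigr).
\end{equation}
For any finite family $H$ of halfspaces with weights $z_h\ge0$, there are
distinct $p,q\in Q$ such that the halfspaces crossed by $pq$ have total
weight
\[
  O\Bigl(\frac1j\sum_{h\in H}z_h\,F(|h\cap Q|)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $k_h=|h\cap Q|$, and discard the halfspaces with $k_h=0$. By continuity
and scaling, we may assume that the weights are integers. Replace each $h$
by $z_h$ perturbed copies that contain the same points of $Q$. Now $H$ is
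unweighted and in general position, and no boundary meets $Q$. Let $\delta$
be the minimum of $d_H(p,q)$ over distinct $p,q\in Q$. If $\delta=0$ we are
done. Otherwise, by scaling the weights further, we may assume that
$\delta\ge10d$. Put
\[
  \lambda=\frac{1}{j\delta}\sum_h F(k_h).
\]
We have to show that $\lambda=\Omega(1)$, so assume that $\lambda\le1/16$.

Define levels using $\ell_h=\delta k_h/F(k_h)\ge\delta$. The levels of the
points of $Q$ sum up to $\sum_h k_h/\ell_h=\lambda j$. Hence the set $Q'$ of
points of level at most $1/4$ has more than $3j/4$ points, and in particular
at least two.

Let $H_0$ consist of the halfspaces with $F(k_h)=k_h$, and let
$H_1=H\setminus H_0$. The members of $H_0$ have $\ell_h=\delta$, so a point
of $Q'$ lies in at most $\delta/4$ of them. Therefore
$d_{H_1}(p,q)\ge\delta/2$ for all distinct $p,q\in Q'$, and so
$|H_1|\ge\delta/2$. Apply Lemma~\ref{lem:ball} to $H_1$, with
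$u=\floor{\delta/(5d)}$. Each point of $Q'$ has $\Omega(\delta^d)$ vertices
of $H_1$ within $d_{H_1}$-distance $\delta/5$. By the triangle inequality,
these sets of vertices are disjoint. Since $\ell_h\ge\delta$, each such
vertex has level at most $1/4+1/5$ with respect to $H_1$. Thus $H_1$ has
$\Omega(j\delta^d)$ vertices of level at most $1$.

On the other hand, every $h\in H_1$ satisfies $F(k_h)\ge k_h/S$ and
$F(k_h)^2\ge k_hj/g$. Consequently,
\[
  \max_{h\in H_1}\ell_h\le\delta S
  \qquad\text{and}\qquad
  \sum_{h\in H_1}\ell_h\le\frac{\delta g}{j}\sum_hF(k_h)=\lambda g\delta^2 .
\]
By Theorem~\ref{thm:level}, the number of these vertices is
$O\bigl((\lambda g\delta^2)^r(\delta S)^{d-2r}\bigr)=O(\lambda^rj\delta^d)$.
Comparing the two estimates gives $\lambda=\Omega(1)$.
\end{proof}

Next, we use reweighting \cite{CW89}, with a separate budget for each
halfspace. Extending the definition for edges, a halfspace \emph{crosses} a
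set if it contains some, but not all, of its points.

\begin{lemma}\label{lem:reweight}
Let $H$ be a finite family of halfspaces with integer budgets
$b_h\ge\eta\ge1$. Suppose that sets are chosen one after another, and that
in step $i$, for any weights $z_h\ge0$, one can choose a set such that the
halfspaces crossing it weigh at most $\gamma_i\sum_hz_hb_h$. Then the
choices can be made so that each $h\in H$ crosses at most
$b_h\bigl(\eta^{-1}\log_2|H|+2\sum_i\gamma_i\bigr)$ of the sets.
\end{lemma}

\begin{proof}
Let $c_h$ be the number of sets crossed by $h$ so far, and use the weights
$z_h=(1+\eta/b_h)^{c_h}/b_h$. The potential $\Phi=\sum_hz_hb_h$ starts at
$|H|$. Step $i$ increases it by $\eta$ times the crossing weight, which is
at most $\eta\gamma_i\Phi$. At the end,
\[
  2^{\eta c_h/b_h}\le(1+\eta/b_h)^{c_h}\le\Phi
  \le|H|\exp\bigl(\eta\textstyle\sum_i\gamma_i\bigr). \qedhere
\]
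\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be a set of $n$ points in $\R^d$, and let $f$ be a nondecreasing
function with $f(1)\ge1$. Suppose that for each $j=2,\dots,n$ there are
$g_j,S_j>0$, with $g_j^rS_j^{d-2r}=j$, such that the corresponding function
$F_j$ of \eqref{eq:F} satisfies $F_j(k)\le\vartheta_jf(k)$ for all
$1\le k\le j$. Then one can compute, in deterministic polynomial time, a
spanning path $T$ of $P$ such that, for all $k$, we have $\chi_T(k)\le2k$
and
\[
  \chi_T(k)=O\Biggl(f(k)\Bigl(\frac{\log n}{f(1)}
   +\sum_{j=2}^n\frac{\vartheta_j}{j}\Bigr)\Biggr).
\]
\end{lemma}

\begin{proof}
Let $H$ contain one halfspace for each of the $O(n^d)$ nonempty subsets that
halfspaces cut from $P$. Set $b_h=\ceil{f(|h\cap P|)}$ and
$\eta=\ceil{f(1)}$. Start with $Q=P$. While $|Q|\ge2$, choose the pair of
points of $Q$ with the least crossing weight, add it as an edge, and delete
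one of its endpoints from $Q$. This produces a spanning tree. When $|Q|=j$
we have $F_j(|h\cap Q|)\le\vartheta_jb_h$. So, by Lemma~\ref{lem:edge}, this
step meets the condition of Lemma~\ref{lem:reweight} with
$\gamma=O(\vartheta_j/j)$, and the tree has the second bound claimed.

Finally, shortcut an Euler tour of the tree into a path. This at most
doubles the number of edges crossing any halfspace. In a path, $k$ points
are incident to at most $2k$ edges.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $P$ be a set of $n$ points in $\R^d$, $d\ge3$, let
$1\le S\le n^{1/d}$, and let $f_S$ be as in \eqref{eq:f}. One can compute,
in deterministic polynomial time, a spanning path $T$ of $P$ such that, for
all $k$,
\[
  \chi_T(k)=
  \begin{cases}
    O\bigl(\min(k,\,f_S(k))\bigr) & \text{if $d\ge4$ or $S=n^{1/d}$,}\\[2pt]
    O\bigl(\min(k,\,f_S(k)\log n)\bigr) & \text{otherwise.}
  \end{cases}
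\]
In particular, the bound \eqref{eq:main} holds for every $d\ge3$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:path} with $f=f_S$.

First, let $S=n^{1/d}$. Then $g=n^{2/d}$, and $f_S(k)$ is within a factor of
$2$ of $\sqrt k\,n^{1/2-1/d}$. Take $S_j=j^{1/d}$ and $g_j=j^{2/d}$. For
$k\le j$, we have
$F_j(k)\le2\sqrt k\,j^{1/2-1/d}\le2(j/n)^{1/6}f_S(k)$. Thus
$\sum_j\vartheta_j/j=O(1)$, and also $f_S(1)\ge n^{1/6}$. This case covers
all $S$ when $d$ is even, since then decreasing $S$ only increases $f_S$.

Next, let $d\ge5$ be odd. Take $S_j=S\sqrt{n/j}$ and
$g_j=g\,(j/n)^{3/(2r)}$. As $r\ge2$, we have
$j/g_j\le(n/g)(j/n)^{1/4}$, and so we can take $\vartheta_j=(j/n)^{1/8}$.
Moreover, $f_S(1)\ge\sqrt{n/g}\ge n^{1/4}$.

Finally, let $d=3$, so that $f_S(k)=k/S+\sqrt{kS}$. Take $S_j=S$,
$g_j=j/S$, and $\vartheta_j=1$.
\end{proof}

\section{Matching lower bounds}
\label{sec:lower}

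We generalize the cylinder from the introduction.

\begin{defn}
A \emph{configuration} in $\R^e$ is a finite set of points together with a
finite family of halfspaces, such that (i) no point is on the boundary of a
halfspace, (ii) every point lies in some halfspace, (iii) every pair of
points is crossed by some halfspace, and (iv) all the inner normals have
positive inner product with a common vector, the \emph{upward} direction.
\end{defn}

Let $L_s$ be the configuration in $\R$ with the points $1,\dots,s$ and the
$s$ halflines $(i-1/2,\infty)$, for $i=1,\dots,s$. The \emph{product}
$X\times X'$ of configurations in $\R^e$ and $\R^{e'}$ consists of the
product of their point sets, and the halfspaces $h\times\R^{e'}$ and
$\R^e\times h'$. It is again a configuration.

\begin{lemma}\label{lem:copies}
For any configuration $X$ in $\R^e$, $e\ge2$, and any integer $b\ge1$, there
is a configuration $X^{(b)}$ in $\R^e$ made of $b$ affine copies of $X$, in
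which no halfspace of one copy contains a point of another.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)\in\R^{e-1}\times\R$ such that each halfspace is
the region above the graph of an affine function of $x$. Apply the map
$(x,y)\mapsto(\eps x,\eps^2y)$. As $\eps\to0$, the points tend to the
origin, and the boundaries tend to the hyperplane $y=0$. For the $i$th copy,
apply in addition the map $(x,y)\mapsto(x+i\mathbf{e}_1,\ y-2ix_1-i^2)$. Its
points tend to $(i\mathbf{e}_1,-i^2)$, and its boundaries tend to the
hyperplane $y=i^2-2ix_1$. This hyperplane passes at height $(i-i')^2\ge1$
above the limit point of any other copy $i'$. So a small $\eps$ works.
\end{proof}

\begin{lemma}\label{lem:hard}
There is a constant $c=c(d)\in(0,1]$ with the following property. Let
$n\ge2\cdot4^{r+1}$ and $1\le k\le K\le n$ be integers. Let $t\ge1$, with
$t=1$ if $d$ is even, and put $g_t=(n/t)^{1/r}$. Then there is a set of $n$
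points in $\R^d$, every spanning tree $T$ of which satisfies
\[
  \chi_T(k)\ge c\min\bigl(k,\sqrt{kn/g_t}\,\bigr)
  \qquad\text{or}\qquad
  \chi_T(K)\ge cK/t .
\]
If $d$ is even, then the first alternative always holds.
\end{lemma}

\begin{proof}
We may assume that $t$ is an integer and $t\le k$. Indeed, rounding $t$ down
changes only the constant, and for $t=k$ the minimum above is already $k$.

Let $a=\floor{K/k}$, $b=\floor{n/K}$, and $A=ab$, so that
$n/(4k)\le A\le n/k$. Define $\sigma>0$ by $\sigma^{2r}=k/(tA^{r-1})$. If
$\sigma\ge1$, set $s=\floor{\sigma}$ and $D=A^{r-1}$. Otherwise, set $s=1$
and $D=\floor{k/t}$. In both cases,
\[
  1\le D\le A^{r-1},\qquad
  k/4^r\le k_0:=Ds^{2r}t\le k,\qquad
  s\le\max\bigl(1,\,2\sqrt{kg_t/n}\,\bigr).
\]
The last inequality holds because
$\sigma^{2r}\le(k/t)(4k/n)^{r-1}\le(4kg_t/n)^r$.

Consider the configurations
\[
  G=(L_s\times L_s)^{(A)}\ \text{ in }\R^2,
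  \qquad
  G'=\bigl((L_s\times L_s)^{(a)}\times L_t\bigr)^{(b)}\ \text{ in }\R^3 .
\]
Each involves $A$ copies of the grid $L_s\times L_s$, which we index by
$\mathbb{Z}_A$. Take the product of $r$ copies of $G$ if $d$ is even, and
the product of $G'$ and $r-1$ copies of $G$ if $d$ is odd. Every point of
the product has a vector of indices in $\mathbb{Z}_A^r$, and each vector is
shared by $s^{2r}t$ points. Choose $D$ cosets of the diagonal subgroup
$\{(i,\dots,i)\}$ of $\mathbb{Z}_A^r$, and keep only the points whose vector
lies in one of them. This leaves $N=Ak_0$ points, where $2\le N\le n$. Add
$n-N$ points far in the downward direction, outside all the halfspaces.

There are $2rAs$ halfspaces that originate from a copy of $L_s$. The points
in any one of them agree in one of their indices, so it contains at most
$k_0\le k$ points. For odd $d$, there are also $bt$ halfspaces that
originate from a copy of $L_t$, each containing at most $ak_0\le K$ points.
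Together, the halfspaces divide the points into at least $N$ classes, so at
least $N-1\ge N/2$ edges of $T$ cross a halfspace. Hence
\[
  2rAs\cdot\chi_T(k)+bt\cdot\chi_T(K)\ge Ak_0/2,
\]
where the second term is absent for even $d$. Thus, either
$\chi_T(k)\ge k_0/(8rs)$, or $d$ is odd and
$\chi_T(K)\ge ak_0/(4t)=\Omega(K/t)$. The bounds on $k_0$ and $s$ complete
the proof.
\end{proof}

The construction survives small perturbations, so the points can be taken in
general position.

\begin{theorem}\label{thm:lower}
Let $d\ge3$ and $n\ge2$. Suppose that every set of $n$ points in $\R^d$ has
a spanning tree $T$ with $\chi_T(k)\le f(k)$ for $k=1,\dots,n$. Then there
is an $S\in[1,n^{1/d}]$ such that
\[
  f(k)=\Omega\bigl(\min(k,f_S(k))\bigr)\qquad\text{for all }k=1,\dots,n .
\]
If $d$ is even, one can take $S=n^{1/d}$.
\end{theorem}

\begin{proof}
Some halfspace contains exactly one point, so $f\ge1$, and we may assume
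that $n$ is large. For even $d$ the claim is Lemma~\ref{lem:hard}, so let
$d$ be odd.

Let $M=\max_k k/f(k)$, and let $K$ attain this maximum. If $M<2/c$, then
$f(k)=\Omega(k)$ and we are done. Otherwise, set $S=cM/2\ge1$ and
$g=(n/S)^{1/r}$. For all $k$, we have
\begin{equation}\label{eq:lb1}
  f(k)\ge k/M=(c/2)\,k/S .
\end{equation}
Apply Lemma~\ref{lem:hard} with $t=S$. Its second alternative fails for a
tree with $\chi_T\le f$, since $f(K)=cK/(2S)$. So, for all $k\le K$,
\begin{equation}\label{eq:lb2}
  f(k)\ge c\min\bigl(k,\sqrt{kn/g}\,\bigr).
\end{equation}
For $k=K$ we have $f(K)<cK$, so the minimum is attained by its second
argument, and $K/S\ge2\sqrt{Kn/g}$. This has two consequences. First,
$k/S\ge2\sqrt{kn/g}$ for all $k\ge K$, and so \eqref{eq:lb1} implies
\eqref{eq:lb2} for these $k$ as well. Second, as $K\le n$, we have
$S^2\le g$, which means that $S\le n^{1/d}$. Now \eqref{eq:lb1} and
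\eqref{eq:lb2} give the claim.
\end{proof}

\begin{remark}
For odd $d$, apply Lemma~\ref{lem:hard} with $K=n$ and
$t=cn^{1/d}/(2C)$, where $C$ is any constant and $n$ is large. On the
resulting point set, every tree with $\chi_T(n)\le Cn^{1-1/d}$ has
$\chi_T(k)=\Omega(\min(k,\sqrt k\,n^{1/2-1/d}))$, with a constant depending
on $C$. So \eqref{eq:main} cannot be improved, for any $k$, without giving
up the bound of Chazelle and Welzl.
\end{remark}

\subsection{The three-dimensional case}

For bounds that are powers of $k$, the logarithmic gap in $\R^3$ disappears.

\begin{corollary}\label{cor:three}
Fix $\alpha\in[1/2,1)$, and let $\beta=(1-\alpha)^2/(2-\alpha)$. Every set
of $n$ points in $\R^3$ has a spanning path $T$ with
$\chi_T(k)=O(k^\alpha n^\beta)$ for all $k$. Conversely, there are sets of
$n$ points for which every spanning tree has
$\chi_T(k)=\Omega(k^\alpha n^\beta)$ for some $k$. The constants depend on
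$\alpha$. For $\alpha=2/3$, the bound is $\Theta(k^{2/3}n^{1/12})$.
\end{corollary}

\begin{proof}
Let $s=(1-\alpha)/(2-\alpha)$, so that $\beta=(1-\alpha)s=1-\alpha-s$. Use
Lemma~\ref{lem:path} with $f(k)=k^\alpha n^\beta$, $S_j=j^s$, and
$g_j=j/S_j$. For $k\le j$,
\[
  F_j(k)\le k/S_j+\min\bigl(k,\sqrt{kS_j}\bigr)
  \le k^\alpha j^{1-\alpha-s}+k^\alpha S_j^{1-\alpha}=2k^\alpha j^\beta .
\]
So we can take $\vartheta_j=2(j/n)^\beta$, and the upper bound follows.

For the converse, use Lemma~\ref{lem:hard} with $k=t=\ceil{n^s}$ and $K=n$.
Either $\chi_T(k)=\Omega(k)=\Omega(k^\alpha n^\beta)$, or
$\chi_T(n)=\Omega(n^{1-s})=\Omega(n^\alpha n^\beta)$.
\end{proof}

\begin{remark}\label{rem:log}
Some polylogarithmic loss in Theorem~\ref{thm:upper} is unavoidable for
$d=3$, by a construction in the spirit of Mulzer and Werner \cite{MW12}.
Start with one point inside one halfspace. Repeatedly take three copies, as
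in Lemma~\ref{lem:copies}, and add a point so far up that it lies in all the
halfspaces. The halfspaces then cut off the root-to-leaf paths of a complete
ternary tree with $k=\Theta(\log n)$ levels. Given a spanning path, descend
from the root, always into a subtree that contains no neighbor of the
current node on the spanning path. We find a halfspace with $k$ pairwise
non-adjacent points, and at least $k$ edges cross it. So every spanning tree
has $\chi_T(k)\ge k/2$, while $f_S(k)=2k^{2/3}$ for $S=k^{1/3}$.
\end{remark}

\section{Partitions and range counting}
\label{sec:partition}

Theorem~\ref{thm:level} can also be used to find a large set, rather than an
edge, that is crossed by little weight. For this we use the
\emph{bottom-vertex triangulation} of a polytope, obtained by recursively
triangulating the facets that avoid the lowest vertex, and joining them to
this vertex. For a simple polytope, its size is linear in the number of
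vertices. When it is applied to a bounded cell of a generic arrangement,
each simplex has $O(1)$ \emph{defining} hyperplanes, and the simplex
survives the removal of any other hyperplanes that leaves the cell bounded
\cite{Cla88}; see also \cite[Section~6.5]{Mat02}.

\begin{lemma}\label{lem:part}
Let $Q$ be a set of $j$ points in $\R^d$, let $\tau\ge1$, and let $H$ be a
finite family of halfspaces with weights $z_h\ge0$. There is a set of at
least $j/\tau$ points of $Q$, such that the halfspaces crossing it have
total weight
\[
  O\Bigl(\sum_hz_h\bigl(\sqrt{|h\cap Q|/j}\;\tau^{-1/d}
  +\tau^{-2/d}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
It suffices to find such a set of size $\Omega(j/\tau)$, since we can divide
$\tau$ by a constant, and for bounded $\tau$ the set $Q$ itself will do. As
in Lemma~\ref{lem:edge}, assume that $H$ is unweighted and generic, and
perturb $Q$ as well. Let
\[
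  u=\tau^{1/d},\qquad \phi_h=\sqrt{|h\cap Q|/j}+1/u,\qquad
  W=\sum_h\phi_h,\qquad \ell_h=2u\phi_h\in[2,4u].
\]
By scaling the weights, we may assume that $W\ge u$. Pick each halfspace
into a set $R$ independently, with probability $\rho=u/(10W)$. Let $R^+$ be
$R$ together with the $d+1$ outer halfspaces of a fixed generic simplex
containing $Q$, each having $\ell_h=2$. Levels are taken with respect to
$R^+$. For $p\in Q$, let $\Delta_p$ be the simplex containing $p$ in the
bottom-vertex triangulation of its cell in the arrangement of $R^+$.

Suppose that the boundary of some $h\in H\setminus R$ meets the interior of
$\Delta_p$. Adding $h$ to $R$ changes $\Delta_p$, so $h$ is one of the
$O(1)$ defining halfspaces of the new simplex. Since $R\cup\{h\}$ is at
least $\rho$ times as likely as $R$, the expected number of such $h$ is at
most $C/\rho$, for a constant $C$. Next, the expected level of a random
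point of $Q$ is at most $\rho\sum_h\phi_h^2/\ell_h=1/20$.

Call $p$ \emph{good} if its level is at most $1$, and at most $20C/\rho$
boundaries meet the interior of $\Delta_p$. The expected fraction of points
that are not good is at most $1/10$. Also, the expectation of
$\sum_{h\in R}\ell_h$ is $u^2/5$. By Markov's inequality, there is an $R$
for which at least half the points are good and
$\sum_{h\in R}\ell_h\le u^2$.

Every vertex of the cell of a good point has level at most $1$. By
Theorem~\ref{thm:level}, there are $O(u^{2r}u^{d-2r})=O(\tau)$ such
vertices, and each belongs to $2^d$ cells. So the good points lie in
$O(\tau)$ simplices $\Delta_p$. One of these contains $\Omega(j/\tau)$ good
points, and $O(1/\rho)=O(W/u)$ halfspaces cross this set of points.
\end{proof}

\begin{theorem}\label{thm:partition}
Let $P$ be a set of $n$ points in $\R^d$, $d\ge3$, and let $t$ be an integer
with $\log^3n\le t\le n$. Then $P$ can be partitioned into at most $t$
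parts, of at most $\ceil{n/t}$ points each, such that for every $k$, every
halfspace containing $k$ points crosses
$O\bigl(\sqrt{k/n}\;t^{1-1/d}+t^{1-2/d}\bigr)$ parts.
\end{theorem}

\begin{proof}
Let $m=\ceil{n/t}$, and let $H$ be as in the proof of Lemma~\ref{lem:path}.
Give a halfspace with $k$ points the budget
$b_h=\ceil{\sqrt{k/n}\,t^{1-1/d}+t^{1-2/d}}$, and let
$\eta=t^{1-2/d}\ge\log n$. While $j\ge m$ points remain, apply
Lemma~\ref{lem:part} to them with $\tau=j/m\le t$, and remove $m$ points of
the resulting set as a new part. The leftover points, if any, form the last
part. In such a step, the coefficient of $z_h$ in Lemma~\ref{lem:part} is at
most
\[
  \sqrt{kt/n}\;\tau^{-1/2-1/d}+\tau^{-2/d}
  \le\frac1\tau\Bigl(\frac\tau t\Bigr)^{1/6}b_h .
\]
The value of $\tau$ drops by one in each step, and stays in $[1,t]$. So
Lemma~\ref{lem:reweight} applies with $\sum_i\gamma_i=O(1)$.
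\end{proof}

For even $d$, Matou\v{s}ek \cite{Mat92b} tests a halfspace for emptiness in
$O(n^{1-2/d+\eps})$ time, using linear space. The next result counts exactly
within the same bounds, as long as the answer is at most $n^{1-2/d}$. Up to
the factor $n^\eps$, it improves the query time
$n^{1-1/d}(k/n)^{1/(d(d-1))}$ of Sharir and Zaban \cite{SZ13}.

\begin{corollary}
Fix an even $d\ge4$ and $\eps>0$. For any $n$ points in $\R^d$, there is a
data structure of size $O(n)$ that returns the number $k$ of points in a
query halfspace in time
$O\bigl(n^\eps(\sqrt k\,n^{1/2-1/d}+n^{1-2/d})\bigr)$. The constants depend
on $\eps$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:partition} recursively, with the fixed value
$t=\ceil{n^{\eps/2}}$, until the parts have at most $t$ points. The
resulting tree has constant depth. At each node, store its number of points,
and the emptiness structure of \cite{Mat92b} with parameter $\eps/2$. At a
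visited node, two emptiness queries decide whether the query halfspace
crosses the node, contains it, or misses it. If it crosses the node, we
visit all the children, or scan the points in the case of a leaf.

Let $G(m,k)=\sqrt k\,m^{1/2-1/d}+m^{1-2/d}$. Consider an inner node with $m$
points, $k$ of them in the query. Let its $\nu$ crossed children have
parameters $(m_i,k_i)$, where $m_i\le2m/t$. We claim that
$\sum_iG(m_i,k_i)=O(G(m,k))$. If $k/m\ge t^{-2/d}$, then
$\nu=O(\sqrt{k/m}\,t^{1-1/d})$ and each term is $O((m/t)^{1-1/d})$, which
gives the claim. Otherwise $\nu=O(t^{1-2/d})$, and the claim follows from
$\sum_i\sqrt{k_i}\le\sqrt{\nu k}$.

As the depth is constant, the sum of $G$ over all the crossed nodes is
$O(G(n,k))$. The work caused by a crossed node with $m$ points is
$O(t\,m^{1-2/d+\eps/2})$, which is $O(n^\eps)$ times its value of $G$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

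We determined which relative crossing numbers a spanning tree can guarantee
in three and higher dimensions. A bound that is sublinear in $k$ and nearly
independent of $n$ is special to the plane. In higher dimensions, a square
root dependence on $k$ survives, with a polynomial factor in $n$. The
extremal examples are products of planar point sets, with one extra linear
factor in odd dimensions, and this factor is the source of the trade-off
between shallow and deep halfspaces.

One gap remains. For $d=3$ and small $S$, the worst-case loss over $f_S$ is
at most $O(\log n)$ by Theorem~\ref{thm:upper}, and can be
$\Omega(\log^{1/3}n)$ by Remark~\ref{rem:log}. We do not know its exact
order. Also, we made no attempt to optimize the running time of our tree
construction, or to bound the preprocessing time in
Section~\ref{sec:partition}. It would be interesting to build these
structures in near-linear time, and to find an elementary proof of
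Lemma~\ref{lem:ubt}.

\end{document}
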